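\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\eps}{\varepsilon}
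\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\spec}{\operatorname{spec}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{example}{Example}

\title[Prescribing the NC Choquet boundary]{Prescribing the non-commutative Choquet boundary: homogeneous ideals and $\rC^*$-liminality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fA$ be a separable unital residually finite-dimensional $\rC^*$-algebra. We show that every unital operator algebra with $\rC^*$-envelope $\fA$ has a finite-dimensional boundary representation if and only if $\fA$ has a non-zero homogeneous ideal. This answers a question of Clou\^atre and Thompson in the negative, and we also give a counterexample of the least possible dimension, which is three. For an arbitrary separable unital $\rC^*$-algebra, we determine which unions of weak equivalence classes in the spectrum are the Choquet boundary of an operator system with that envelope. In the type I case, this describes all Choquet boundaries. As a consequence, we characterize the $\rC^*$-envelopes of separable $\rC^*$-liminal operator spaces; they need not be liminal. Finally, we construct an operator algebra with no finite-dimensional boundary representation, all of whose matrix states dilate to finite-dimensional $*$-representations of the envelope.
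\end{abstract}
\maketitle

\section{Introduction}

The Choquet boundary of a function space on a compact metric space is a dense $G_\delta$ subset of its Shilov boundary. Classically, little else can be said. For instance, every non-empty Polish space is the extreme boundary of a simplex \cite{haydon}, and related realization results hold for convex bodies \cite{collier}.

In Arveson's non-commutative theory \cite{arveson1969}, the Shilov boundary of a unital operator space $\M$ is replaced by the $\rC^*$-envelope $\rC^*_e(\M)$. The Choquet boundary $\Ch(\M)$ consists of the unitary equivalence classes of boundary representations, and it is dense in the spectrum of the envelope by theorems of Arveson \cite{arveson2008} and of Davidson and Kennedy \cite{DK}. Points of the spectrum now have a dimension, and one may ask which dimensions must occur in the boundary. If the envelope is \emph{residually finite-dimensional} (RFD), meaning that its finite-dimensional $*$-representations separate points, then the finite-dimensional points form a second dense set. Clou\^atre and Thompson asked whether the two sets meet.

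\begin{question}[{\cite[Question 1]{CT}}]\label{Q:main}
If the $\rC^*$-envelope of a unital operator algebra $\A$ is RFD, does $\A$ have a finite-dimensional boundary representation?
\end{question}

They proved that it does when the envelope has a strongly peaking representation \cite[Theorem 1.2]{CT}; for an RFD algebra this amounts to having a matrix algebra as a direct summand. They also called $\A$ \emph{$\rC^*$-liminal} when all of its boundary representations are finite-dimensional, and showed in \cite[Theorem 1.3]{CT} that each of the following conditions implies the next.
\begin{enumerate}
\item[(L1)] The algebra $\A$ is $\rC^*$-liminal.
\item[(L2)] On each finite-dimensional subspace of $\A$, each matrix state agrees with a compression of a finite-dimensional $*$-representation of $\rC^*_e(\A)$.
\item[(L3)] The algebra $\rC^*_e(\A)$ is RFD.
\end{enumerate}
The first implication builds on work of Hartz and Lupini \cite{HL}. It was left open whether (L2) implies (L1), and whether (L1) forces the envelope to be liminal. Operator spaces without finite-dimensional boundary representations appear in \cite{evert} and \cite[Section 4]{CT}, but their envelopes are not RFD. Subsequent work has examined peaking phenomena \cite{CT2} and other RFD $\rC^*$-covers \cite{hartz},\cite{HRT}. To our knowledge, the three questions have remained open.

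We answer all three in the negative, and we replace the sufficient condition for Question \ref{Q:main} and the necessary condition (L3) by exact ones. Our approach is to fix the $\rC^*$-algebra and to construct subspaces and subalgebras whose boundary is prescribed.

The paper is organized as follows. Section \ref{S:prelim} fixes notation and records some elementary facts. In Section \ref{S:real} we prove a realization theorem (Theorem \ref{T:real}). Recall that irreducible $*$-representations are \emph{weakly equivalent} if they have the same kernel.

\begin{theorem}\label{T:A}
Let $\fA$ be a separable unital $\rC^*$-algebra and let $\Omega\subset\widehat\fA$ be a union of weak equivalence classes. Then, there is an operator system $\S$ with $\rC^*_e(\S)=\fA$ and $\Ch(\S)=\Omega$ if and only if the pure states associated with $\Omega$ form a dense $G_\delta$ subset of the pure state space.
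\end{theorem}

The assumption on $\Omega$ is automatic when $\fA$ is of type I. It cannot be removed in general (Example \ref{E:saturation}), and we do not characterize the boundaries that violate it. Nevertheless, the theorem determines the possible finite-dimensional parts of the boundary for every separable envelope (Corollary \ref{C:fdpart}).

Section \ref{S:RFD} is devoted to Question \ref{Q:main}. Producing an algebra, rather than an operator system, with a given envelope requires a different construction. A $\rC^*$-algebra is \emph{homogeneous} if its irreducible $*$-representations all have the same finite dimension. The following combines Theorems \ref{T:three} and \ref{T:RFD}.

\begin{theorem}\label{T:B}
Let $\fA$ be a separable unital RFD $\rC^*$-algebra. Then, the following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item Every unital operator algebra with $\rC^*$-envelope $\fA$ has a finite-dimensional boundary representation.
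\item The algebra $\fA$ has a non-zero homogeneous ideal.
\end{enumerate}
Moreover, there is a three-dimensional unital operator algebra with an RFD $\rC^*$-envelope and no finite-dimensional boundary representation.
\end{theorem}

For instance, (i) fails for the full group $\rC^*$-algebra $\rC^*(\bF_2)$. Corollary \ref{C:separating} similarly decides when the finite-dimensional boundary representations must separate points, a problem raised after \cite[Theorem 4.1]{CT}.

Finally, Section \ref{S:liminal} treats $\rC^*$-liminality. The following summarizes Theorems \ref{T:liminal} and \ref{T:four}.

\begin{theorem}\label{T:C}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item The $\rC^*$-envelope of a $\rC^*$-liminal unital operator space has an essential ideal that is a direct sum of homogeneous $\rC^*$-algebras.
\item Conversely, a separable unital $\rC^*$-algebra $\fA$ with such an ideal is the envelope of a $\rC^*$-liminal operator system, and $\bM_2(\fA)$ is the envelope of a $\rC^*$-liminal unital operator algebra.
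\item There is a four-dimensional unital operator algebra that satisfies {\rm (L2)} and has no finite-dimensional boundary representation.
\end{enumerate}
\end{theorem}

In particular, the envelope of a $\rC^*$-liminal algebra need not be liminal, or even exact (Example \ref{E:nonliminal}).

\section{Preliminaries on spectra and boundaries}\label{S:prelim}

\subsection{The spectrum and homogeneous ideals}
Let $\fA$ be a unital $\rC^*$-algebra. Ideals are closed and two-sided unless stated otherwise, and we identify an irreducible $*$-representation with its class in the spectrum $\widehat\fA$. The open subsets of $\widehat\fA$ are the spectra $\widehat\fI$ of the ideals $\fI$, and $\widehat\fI$ is dense exactly when $\fI$ is essential. We write $\fz_\fI\in\fA^{**}$ for the unit of $\fI^{**}$. A subset of $\widehat\fA$ is \emph{locally closed} if it equals $\widehat\fI\setminus\widehat\fJ$ for some ideals $\fJ\subset\fI$.

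Let $\P$ denote the pure state space. The GNS construction gives a continuous open surjection $\kappa:\P\to\widehat\fA$, and we put $\P_\Omega=\kappa^{-1}(\Omega)$ for $\Omega\subset\widehat\fA$. Thus $\Omega$ is dense if and only if $\P_\Omega$ is. If $\fA$ is separable, then $\P$ is Polish and $\widehat\fA$ is second countable. The representations of dimension greater than $n$ form an open subset of $\widehat\fA$, and we denote the corresponding ideal by $\fK_n$. See \cite[Chapter 3]{dixmier} for these facts.

\begin{lemma}\label{L:nowheredense}
Let $\fI$ be an ideal containing no non-zero homogeneous ideal. Then, $\widehat\fI\setminus\widehat{\fK_n}$ is nowhere dense for every $n$.
\end{lemma}
\begin{proof}
This set is relatively closed in $\widehat\fI$. Suppose that it contains $\widehat\fJ$ for a non-zero ideal $\fJ$. If $m\leq n$ is the largest dimension occurring in $\widehat\fJ$, then $\fJ\cap\fK_{m-1}$ is a non-zero homogeneous ideal in $\fI$.
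\end{proof}

We say that $\fA$ has \emph{enough homogeneous ideals} if every non-zero ideal contains a non-zero homogeneous one. Taking a maximal orthogonal family, we see that this holds exactly when some essential ideal is a $c_0$-direct sum of homogeneous $\rC^*$-algebras. Such an algebra is RFD.

We will need to approximate compressions of irreducible representations.

\begin{lemma}\label{L:approx}
Let $\fA$ be separable, let $\Omega\subset\widehat\fA$ be dense and let $\rho=\bigoplus_{\sigma\in\Omega}\sigma$. Let $\pi\in\widehat\fA$ and let $V:\bC^n\to\H_\pi$ be an isometry. Then, there are $\sigma_i\in\Omega$ and isometries $V_i:\bC^n\to\H_{\sigma_i}$ such that
\[
\lim_{i\to\infty}V_i^*\sigma_i(t)V_i=V^*\pi(t)V,\quad t\in\fA.
\]
If $\pi\notin\Omega$ and $P\in\rho(\fA)''=\prod_{\sigma\in\Omega}B(\H_\sigma)$ is a finite-rank projection, then we can also arrange that $PV_i=0$.
\end{lemma}
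\begin{proof}
Let $\xi\in\H_\pi$ be a unit vector, with vector state $\omega$. By Kadison's transitivity theorem, there are $t_a\in\fA$ with $\pi(t_a)\xi=Ve_a$ for $1\leq a\leq n$. Choose unit vectors $\xi_i\in\H_{\sigma_i}$ with $\sigma_i\in\Omega$ whose vector states converge to $\omega$, and put $W_ie_a=\sigma_i(t_a)\xi_i$. Then $W_i^*\sigma_i(t)W_i\to V^*\pi(t)V$, so we may take $V_i=W_i(W_i^*W_i)^{-1/2}$ for large $i$.

If $\eta$ is a weak cluster point of $(\xi_i)$, then $\|\rho(t)\eta\|^2\leq\omega(t^*t)$ for all $t$. Since $\omega$ is pure, either $\eta=0$ or $\pi$ is a subrepresentation of $\rho$. Hence, if $\pi\notin\Omega$, then $\|PW_i\|\to0$ and we may first replace $W_i$ by $(I-P)W_i$.
\end{proof}

\subsection{Boundary representations}
Let $\M\subset\fA$ be a unital subspace with $\rC^*(\M)=\fA$. We abbreviate ``unital completely positive'' to u.c.p. A unital $*$-representation $\pi$ of $\fA$ has the \emph{unique extension property} if it is the only u.c.p.\ extension of $\pi|_\M$. This property passes to direct sums \cite[Proposition 4.4]{arveson2011}. The irreducible representations that have it are the \emph{boundary representations}, and they form the set $\Ch(\M)\subset\widehat\fA$. They completely norm $\M$ \cite{DK}, and they correspond bijectively to the boundary representations on the envelope \cite[Theorem 2.1.2]{arveson1969}.

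We write $\rC^*_e(\M)=\fA$ if no quotient of $\fA$ by a non-zero ideal is completely isometric on $\M$. This is equivalent to the density of $\Ch(\M)$; see \cite[Subsection 2.5]{CT}. A \emph{matrix state} on $\M$ is a unital completely contractive map into some $\bM_n$.

The next lemma is a routine analogue of the classical $G_\delta$ property; compare the measurability results of \cite{arveson2008}.

\begin{lemma}\label{L:Gdelta}
If $\fA$ is separable, then the states whose GNS representation has the unique extension property form a $G_\delta$ subset of the state space.
\end{lemma}
\begin{proof}
Write $[s]_\phi$ for the image of $s\in\fA$ in the GNS space of a state $\phi$, and $\sigma_\phi$ for the representation. Let $C(s,t,k)$ be the set of states $\phi$ for which some u.c.p.\ extension $\Psi$ of $\sigma_\phi|_\M$ satisfies
\[
|\langle\Psi(t)[s]_\phi,[s]_\phi\rangle-\phi(s^*ts)|\geq1/k.
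\]
The complement of the set in question is the union of these sets, over $k\in\bN$ and $s,t$ in a countable dense subset of $\fA$. Suppose that $\phi_i\in C(s,t,k)$, with corresponding maps $\Psi_i$, and that $\phi_i\to\phi$. Taking limits along a free ultrafilter, the formula
\[
\langle\Psi(r)[v]_\phi,[w]_\phi\rangle=\lim_i\langle\Psi_i(r)[v]_{\phi_i},[w]_{\phi_i}\rangle,\quad r,v,w\in\fA
\]
defines a u.c.p.\ map showing that $\phi\in C(s,t,k)$. Thus $C(s,t,k)$ is closed.
\end{proof}

We pass from spaces to algebras by a standard device (compare \cite[Lemma 4.2]{CT}). For $\M$ closed, consider the commutative unital operator algebra
\[
\A_\M=\left\{\begin{bmatrix}cI&x\\0&cI\end{bmatrix}:c\in\bC,\ x\in\M\right\},
\]
which generates $\bM_2(\fA)$.

\begin{lemma}\label{L:algebra}
We have $\Ch(\A_\M)=\{\beta^{(2)}:\beta\in\Ch(\M)\}$. In particular, if $\rC^*_e(\M)=\fA$, then $\rC^*_e(\A_\M)=\bM_2(\fA)$.
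\end{lemma}
\begin{proof}
The spectrum of $\bM_2(\fA)$ consists of the ampliations $\pi^{(2)}$ with $\pi\in\widehat\fA$. Let $\Phi$ be a u.c.p.\ extension of $\pi^{(2)}|_{\A_\M}$. Since $\Phi(E_{12})=E_{12}$, the Schwarz inequality gives $\Phi(E_{11})\geq E_{11}$ and $\Phi(E_{22})\geq E_{22}$. Both are equalities because $\Phi$ is unital. Thus $\bM_2$ lies in the multiplicative domain, and $\Phi=\Psi^{(2)}$ for a u.c.p.\ extension $\Psi$ of $\pi|_\M$. Conversely, every such $\Psi^{(2)}$ extends $\pi^{(2)}|_{\A_\M}$.
\end{proof}

\section{Prescribing the Choquet boundary}\label{S:real}

Throughout this section, $\fA$ is a separable unital $\rC^*$-algebra. Classically, one removes a point from the Choquet boundary by requiring each function to satisfy a mean value identity there, as in the examples of Bishop and de Leeuw \cite{BdL}. We impose countably many matrix-valued identities of this kind. They must account for all the unwanted representations, including the infinite-dimensional ones, without implying any identity at the remaining representations.

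\subsection{Matricial decompositions of representations}
No nuclearity is available, so we decompose representations using matrix-valued maps that need not be positive, but that are asymptotically close to compressions. Step 2 below is an exact variant of the approximate block diagonalization in \cite{arveson1977}. Step 3 adapts Grothendieck's argument that a compact set lies in the closed convex hull of a null sequence. We write $\|\cdot\|_1$ for the trace norm.

\begin{lemma}\label{L:decomp}
Let $\fJ\subset\fI$ be ideals of $\fA$ and put $F=\widehat\fI\setminus\widehat\fJ$. Let $\Gamma\subset\fA$ be a finite set of self-adjoint elements and let $\eps>0$. Then, there are a dense unital self-adjoint subspace $\E\subset\fA$, a countable set $L$, compressions $\phi_l:\fA\to\bM_{n_l}$ of representations in $F$, and unital self-adjoint linear maps $\lambda_l:\fA\to\bM_{n_l}$ for $l\in L$, with the following properties.
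\begin{enumerate}[{\rm (a)}]
\item For $x\in\E$, the family $(\|\lambda_l(x)-\phi_l(x)\|)_l$ lies in $c_0(L)$. Each element of $\Gamma$ is within $\eps$ of some $x\in\E$ for which this family is bounded by $\eps$.
\item If $\sum_l\|a_l\|_1<\infty$ and $\nu\in\fA^*$ satisfies $\nu(x)=\sum_l\tr(a_l\lambda_l(x))$ for $x\in\E$, then $\nu=\nu(\fz_\fI\,\cdot)$.
\item For $\pi\in F$, there are $l_s\in L$ and operators $A_s:\H_\pi\to\bC^{n_{l_s}}$ for $s\in\bN$ such that, in the weak operator topology,
\[
\sum_sA_s^*A_s=I\quad\text{and}\quad\pi(x)=\sum_sA_s^*\lambda_{l_s}(x)A_s,\quad x\in\E.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: the subspace $\E$.} Choose an approximate unit $(u_j)_{j\geq1}$ of positive contractions for $\fI$ with $u_{j+1}u_j=u_j$, and put $u_0=0$. Call a self-adjoint $x\in\fA$ \emph{banded} if for each $i$ we have $u_hxu_i=xu_i$ for all large $h$.

Banded elements are dense in the self-adjoint part of $\fA$. Indeed, given $x=x^*$, choose $h_j>j$ so large that
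\[
y=\sum_{j\geq1}(I-u_{h_j})x(u_j-u_{j-1})
\]
converges absolutely and has small norm. Then
\[
(x-y)u_i=\sum_{j\leq i+1}u_{h_j}x(u_j-u_{j-1})u_i,\qquad y^*u_i=\sum_{j<i}(u_j-u_{j-1})x(I-u_{h_j})u_i,
\]
so $x-y-y^*$ is banded.

Choose a sequence $x_1=I,x_2,\ldots$ of banded elements that is dense in the self-adjoint part, and $r$ such that each element of $\Gamma$ is within $\eps$ of one of $x_1,\ldots,x_r$. Consider the bounded sets
\[
K_q=\{x_i,\ u_jx_iu_j:i\leq q,\ j\geq1\}
\]
and let $\E$ be the span of their union. Fix $m_0\geq r$ with $(16\|x_i\|+5)/m_0\leq\eps$ for $i\leq r$. Put $j_{m_0}=m_0$, and for $n\geq m_0$ choose $j_{n+1}>j_n$ such that $u_{j_{n+1}}x_iu_{j_n}=x_iu_{j_n}$ for $i\leq n$.

\emph{Step 2: a single representation.} Let $\pi\in F$. The subspaces $\H^j=\ker(I-\pi(u_j))$ increase, and $\H^{j+1}$ contains the range of $\pi(u_j)$. Hence there are $m\geq m_0$, depending on $\pi$, and a unit vector $\xi\in\H^m$. Define
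\[
\G_m=\bC\xi,\qquad\G_{n+1}=\spn\pi(K_n)\G_n,\quad n\geq m.
\]
These subspaces increase and have dense union. Let $\eta\in\H^{j_n}$ and $i\leq n$. The vectors $\pi(x_i)\eta$ and $\pi(u_jx_iu_j)\eta$ lie in $\H^{j_{n+1}}$, and they coincide when $j\geq j_{n+1}$. By induction, $\G_n\subset\H^{j_n}$ and $\dim\G_{n+1}\leq nj_{n+1}\dim\G_n$. In particular, $\dim\G_n$ is bounded by a number $d_n$ independent of $\pi$.

Let $Q_n$ be the projection onto $\G_n\ominus\G_{n-1}$, where $\G_{m-1}=\{0\}$. Put $w_n=1/(n(n+1))$, so that
\[
\sum_{n\geq j}w_n=\frac1j\quad\text{and}\quad\sum_{j\leq n<2j}w_n=\frac1{2j}.
\]
The operators $B_n=\sum_{i=m}^n(iw_n)^{1/2}Q_i:\H_\pi\to\G_n$ then satisfy $\sum_{n\geq m}B_n^*B_n=I$. For $i\leq j\leq n$, let
\[
\theta_n(i,j)=\theta_n(j,i)=\begin{cases}2\big((j/i)^{1/2}-1\big)&\text{if }n<2j,\\0&\text{otherwise.}\end{cases}
\]
These numbers are chosen so that
\begin{equation}\label{Eq:weights}
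\sum_{n\geq j}w_n(ij)^{1/2}(1+\theta_n(i,j))=1,\quad i\leq j.
\end{equation}
Let $\phi_n^\pi$ be the compression of $\pi$ to $\G_n$, and define $\lambda^\pi_n:\fA\to B(\G_n)$ by
\[
\lambda_n^\pi(t)=\sum_{i,j=m}^n(1+\theta_n(i,j))Q_i\pi(t)Q_j.
\]
This map is unital and self-adjoint, and has norm at most $2n^{5/2}$. Since $\G_n\subset\H^{j_n}$, we have
\begin{equation}\label{Eq:tight}
\phi^\pi_n(u_jtu_j)=\phi^\pi_n(t)\quad\text{and}\quad\lambda^\pi_n(u_jtu_j)=\lambda^\pi_n(t),\quad t\in\fA,\ j\geq j_n.
\end{equation}

Let $x\in K_q$. Then $x$ is self-adjoint and $\pi(x)\G_i\subset\G_{\max(i,q)+1}$. If $q\leq m_0$ or $n\geq2q+2$, it follows that the only non-zero blocks of $\lambda_n^\pi(x)-\phi_n^\pi(x)$ are in positions $(j-1,j)$ and $(j,j-1)$ with $j>n/2$. There $\theta_n\leq1/(j-1)\leq4/n$, and so
\begin{equation}\label{Eq:close}
\|\lambda_n^\pi(x)-\phi_n^\pi(x)\|\leq8\|x\|/n\quad\text{if }q\leq m_0\text{ or }n\geq2q+2.
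\end{equation}
In particular, $(\lambda^\pi_n(x))_n$ is bounded. The series below therefore converges weakly, and comparing blocks using \eqref{Eq:weights} gives
\begin{equation}\label{Eq:exact}
\pi(x)=\sum_{n\geq m}B_n^*\lambda^\pi_n(x)B_n,\quad x\in\E.
\end{equation}

\emph{Step 3: reduction to a countable family.} Fix $n\geq m_0$ and $d\leq d_n$. Let $\Lambda$ be the set of maps $\lambda_n^\pi$ for which $\G_n$ is defined and has dimension $d$, where we identify $\G_n$ with $\bC^d$. Put $|\lambda|_q=\sup_{x\in K_q}\|\lambda(x)\|$. By \eqref{Eq:tight}, on the span of $\Lambda$ this seminorm is a maximum over a fixed finite set. As $\Lambda$ is bounded, it is totally bounded for each $|\cdot|_q$.

For $s\geq0$, choose a finite $(4^{-s}/n)$-net $\Lambda_s\subset\Lambda$ for $|\cdot|_{n+s+1}$. Write each element of $\Lambda_0$ as $\lambda^\pi_n$ for one choice of $\pi$. Let $\Phi$ and $M_0$ be the finite sets of corresponding maps $\phi_n^\pi$ and $\lambda^\pi_n-\phi^\pi_n$, respectively. For $s\geq1$, let
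\[
M_s=\{\mu\in\Lambda_s-\Lambda_{s-1}:|\mu|_{n+s}\leq5\cdot4^{-s}/n\}.
\]
Given $\lambda\in\Lambda$, approximating it in each net and telescoping yields $\phi\in\Phi$ and $\mu_s\in M_s$ such that
\begin{equation}\label{Eq:convex}
\lambda(x)=\phi(x)+\sum_{s\geq0}\mu_s(x)=\sum_{s\geq0}2^{-s-1}(\phi+2^{s+1}\mu_s)(x),\quad x\in\E.
\end{equation}

Let $L$ be the set of all tuples $l=(n,d,s,\phi,\mu)$ with $\phi\in\Phi$ and $\mu\in M_s$, and put $\phi_l=\phi$ and $\lambda_l=\phi+2^{s+1}\mu$. There are finitely many tuples for each pair $(n,s)$. For $x\in K_q$, we have
\[
\|\lambda_l(x)-\phi_l(x)\|\leq\begin{cases}16\|x\|/n&\text{if }s=0,\text{ and }q\leq m_0\text{ or }n\geq2q+2,\\10\cdot2^{-s}/n&\text{if }s\geq1\text{ and }n+s\geq q.\end{cases}
\]
This proves (a), by the choice of $m_0$. Since each $\lambda_l$ is bounded, it also shows that $\sup_l|\lambda_l|_q<\infty$ for every $q$. Thus (c) follows from \eqref{Eq:exact} and \eqref{Eq:convex}, using the operators $2^{-(s+1)/2}B_n$.

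Finally, let $\nu$ be as in (b). By \eqref{Eq:tight} and dominated convergence, $\nu(u_jx_iu_j)\to\nu(x_i)$ as $j\to\infty$. The same sequence converges to $\nu(\fz_\fI x_i)$, and (b) follows by density.
\end{proof}

\subsection{The realization theorem}

\begin{theorem}\label{T:real}
Let $\Omega\subset\widehat\fA$ be a union of weak equivalence classes. Then, the following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item There is a closed operator system $\S\subset\fA$ with $\rC^*_e(\S)=\fA$ and $\Ch(\S)=\Omega$.
\item The set $\P_\Omega$ is a dense $G_\delta$ subset of $\P$.
\item The set $\Omega$ is dense, and its complement is a countable union of locally closed sets.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): This follows from Lemma \ref{L:Gdelta} and the density of the Choquet boundary.

(ii) $\Rightarrow$ (iii): We use a standard category argument for open maps. Write $\P\setminus\P_\Omega=\bigcup_nC_n$ with $C_n$ closed, and let $(U_m)$ be a countable base for $\P$. The sets $\kappa(U_m)\setminus\kappa(U_m\setminus C_n)$ are locally closed and disjoint from $\Omega$. Let $\pi\notin\Omega$, and let $X$ be the set of pure states whose GNS representation is weakly equivalent to $\pi$. Then $X\subset\bigcup_nC_n$, and $X$ is a $G_\delta$ set because $\widehat\fA$ is second countable. By Baire's theorem, there are $m,n$ with $\varnothing\neq U_m\cap X\subset C_n$. Open subsets of $\widehat\fA$ are unions of weak equivalence classes, so $\pi\in\kappa(U_m)\setminus\kappa(U_m\setminus C_n)$.

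(iii) $\Rightarrow$ (i): A finite Boolean combination of open sets is a finite disjoint union of locally closed sets. Hence $\widehat\fA\setminus\Omega$ is a disjoint union of sets $F_k=\widehat{\fI_k}\setminus\widehat{\fJ_k}$ with $\fJ_k\subset\fI_k$, for $k\in\bN$. Let $c_k=\fz_{\fI_k}-\fz_{\fJ_k}$. For $k\neq k'$ we have $\fI_k\cap\fI_{k'}\subset\fJ_k+\fJ_{k'}$, so $c_kc_{k'}=0$. Let $\rho=\bigoplus_{\sigma\in\Omega}\sigma$ and let $\fz\in\fA^{**}$ be its central cover. Then $\fz c_k=0$, and we identify $\fz\fA^{**}$ with $\prod_{\sigma\in\Omega}B(\H_\sigma)$.

\emph{Step 1: construction of $\S$.} Let $(t_i)$ be dense in the self-adjoint part of $\fA$. Apply Lemma \ref{L:decomp} to $F_k$ with $\Gamma=\{t_1,\ldots,t_k\}$ and $\eps=1/k$, to obtain $\E_k$ and $(\phi_l,\lambda_l)_{l\in L_k}$. Let $L$ be the disjoint union of the sets $L_k$, and fix an injection $N:L\to\bN$ with $N\geq k$ on $L_k$.

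Using Lemma \ref{L:approx} recursively, choose for each $l$ two isometries $V_l$ and $W_l$ on $\bC^{n_l}$, each with range in one of the spaces $\H_\sigma$ with $\sigma\in\Omega$, such that all these ranges are mutually orthogonal and
\[
\psi_l=\tfrac12\big(V_l^*\rho(\cdot)V_l+W_l^*\rho(\cdot)W_l\big)
\]
satisfies $\|\psi_l(t_i)-\phi_l(t_i)\|\leq1/N(l)$ for $i\leq N(l)$. Then $(\|\psi_l(t)-\phi_l(t)\|)_l\in c_0(L)$ for every $t\in\fA$.

For a family $a=(a_l)$ of matrices with $\|a\|=\sum_l\|a_l\|_1<\infty$, let $\psi_a=\sum_l\tr(a_l\psi_l(\cdot))$. This is the normal functional on $\fz\fA^{**}$ with density
\[
D_a=\tfrac12\sum_l(V_la_lV_l^*+W_la_lW_l^*),
\]
so $\|\psi_a\|=\|a\|$. Let $\N_k$ be the space of functionals $\psi_a-\nu$, where $a$ is supported on $L_k$ and $\nu\in\fA^*$ satisfies
\[
\nu|_{\fJ_k}=0\quad\text{and}\quad\nu(x)=\sum_{l\in L_k}\tr(a_l\lambda_l(x)),\quad x\in\E_k.
\]
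By Lemma \ref{L:decomp}(b), such a $\nu$ is supported on $c_k$. Thus $\|\psi_a-\nu\|=\|a\|+\|\nu\|$, and elements of different spaces $\N_k$ have orthogonal supports. Therefore
\[
\N=\Big\{\sum_k\mu_k:\mu_k\in\N_k,\ \sum_k\|\mu_k\|<\infty\Big\}
\]
is isometrically the $\ell^1$-sum of these spaces. It is self-adjoint and annihilates $I$, so its pre-annihilator $\S\subset\fA$ is a closed operator system.

\emph{Step 2: we have $\S^\perp=\N$.} By the Krein--Smulian theorem, it suffices to show that the unit ball of $\N$ is weak-$*$ sequentially closed. A functional $\mu\in\fA^*$ lies in $\N_k$ if and only if there is a summable family $(a_l)_{l\in L_k}$ with
\begin{align*}
\mu(y)&=\sum_l\tr(a_l\psi_l(y)),\quad y\in\fJ_k,\\
\mu(x)&=\sum_l\tr\big(a_l(\psi_l(x)-\lambda_l(x))\big),\quad x\in\E_k,
\end{align*}
and in that case $\|a\|\leq\|\mu\|$. The families $(\psi_l(y))_{l\in L_k}$ and $(\psi_l(x)-\lambda_l(x))_{l\in L_k}$ vanish at infinity, so the right-hand sides are weak-$*$ continuous in $a$. By weak-$*$ compactness, the unit ball of $\N_k$ is weak-$*$ closed.

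For $i\leq k$, there is $x\in\E_k$ with $\|t_i-x\|\leq1/k$ and $\|\psi_l(x)-\lambda_l(x)\|\leq4/k$ for all $l\in L_k$. Hence
\begin{equation}\label{Eq:small}
|\mu(t_i)|\leq5\|\mu\|/k,\quad\mu\in\N_k,\ i\leq k.
\end{equation}
Given a weak-$*$ convergent sequence in the unit ball of $\N$, pass to a subsequence along which the $k$-th components converge to some $\mu_k\in\N_k$, for each $k$. Then $\sum_k\|\mu_k\|\leq1$. By \eqref{Eq:small}, the tails are uniformly small at each $t_i$, so the limit of the sequence is $\sum_k\mu_k\in\N$.

\emph{Step 3: we have $\rC^*(\S)=\fA$.} Let $\fW\subset\fA^{**}$ be the weak-$*$ closure of $\rC^*(\S)$. By Step 2 it contains $\N^\perp$, and hence every $X\in\fz\fA^{**}$ with $V_l^*XV_l+W_l^*XW_l=0$ for all $l$. Put $p_l=V_lV_l^*$ and $q_l=W_lW_l^*$. Then $\fW$ contains $V_lbV_l^*-W_lbW_l^*$ for every $b\in\bM_{n_l}$. Taking $b=I$ and using functional calculus gives $p_l,q_l\in\fW$, so $\fW$ contains $p_l\fA^{**}p_l$ and $q_l\fA^{**}q_l$. For any $X\in\fz\fA^{**}$, it also contains $X-\sum_l(p_lXp_l+q_lXq_l)$. Thus $\fz\fA^{**}\subset\fW$.

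A functional annihilating $\rC^*(\S)$ lies in $\N$, so it has the form $\psi_a-\sum_k\nu_k$. It vanishes on $\fz\fA^{**}$, so $a=0$. Then $\nu_k$ vanishes on the dense subspace $\E_k$, and the functional is zero.

\emph{Step 4: we have $\Omega\subset\Ch(\S)$.} Let $\sigma\in\Omega$ and let $\omega$ be the state given by a unit vector $\xi\in\H_\sigma$. Let $\omega'$ be a state agreeing with $\omega$ on $\S$, and write $\omega'-\omega=\psi_a-\sum_k\nu_k\in\N$. Cutting by $\fz$ shows that $\xi\xi^*+D_a\geq0$, so each $a_l$ is self-adjoint. If $v$ were an eigenvector of $a_l$ with negative eigenvalue, then $D_a$ would be negative definite on $\spn\{V_lv,W_lv\}$. This is impossible, since that space contains a non-zero vector orthogonal to $\xi$. Hence $a_l\geq0$ for all $l$.

Cutting by $c_k$ shows that $-\nu_k\geq0$, while $\nu_k(I)=\sum_{l\in L_k}\tr a_l\geq0$. Therefore $a=0$ and $\omega'=\omega$. Consequently, any u.c.p.\ extension $\Psi$ of $\sigma|_\S$ satisfies $\langle\Psi(t)\xi,\xi\rangle=\langle\sigma(t)\xi,\xi\rangle$ for all $t$ and $\xi$, so $\Psi=\sigma$. As $\Omega$ is dense, we also obtain $\rC^*_e(\S)=\fA$.

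\emph{Step 5: we have $\Ch(\S)\subset\Omega$.} Let $\pi\in F_k$. With the notation of Lemma \ref{L:decomp}(c), consider the u.c.p.\ map $\Psi=\sum_sA_s^*\psi_{l_s}(\cdot)A_s$. For a unit vector $\xi\in\H_\pi$, put $a_l=\sum_{s:\,l_s=l}(A_s\xi)(A_s\xi)^*$. Then
\[
\langle(\Psi-\pi)(\cdot)\xi,\xi\rangle=\psi_a-\langle\pi(\cdot)\xi,\xi\rangle
\]
is an element of $\N_k$ of norm $2$. Thus $\Psi$ agrees with $\pi$ on $\S$, but not on $\fA$.
\end{proof}

Let $\D\subset\widehat\fA$ be the $F_\sigma$ set of finite-dimensional representations. Each of its points is a whole weak equivalence class, which gives the following.

\begin{corollary}\label{C:fdpart}
Let $\Delta\subset\D$. There is a unital operator space $\M$ with $\rC^*_e(\M)=\fA$ and $\Ch(\M)\cap\D=\Delta$ if and only if $\D\setminus\Delta$ has empty interior in $\widehat\fA$ and is a countable union of locally closed sets. In that case, we can arrange that $\Ch(\M)$ contains every infinite-dimensional irreducible $*$-representation.
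\end{corollary}
\begin{proof}
Apply Theorem \ref{T:real} to $\Omega=\Delta\cup(\widehat\fA\setminus\D)$. For necessity, note that $\Omega=\Ch(\M)\cup(\widehat\fA\setminus\D)$, so $\P_\Omega$ is dense and is a union of two $G_\delta$ sets by Lemma \ref{L:Gdelta}.
\end{proof}

We close this section by showing that the standing assumption on $\Omega$ is needed for the implication (ii) $\Rightarrow$ (i).

\begin{example}\label{E:saturation}
Let $\fB$ be the algebra of sequences $(b_k)$ in $\bM_2$ that converge to a diagonal matrix, and let $\fA=\bigotimes_{n=1}^\infty\fB$. Put $v=(e_1+e_2)/\sqrt2$ and $\omega_k(b)=\langle b_kv,v\rangle$. These pure states converge to the average $\omega_\infty$ of the two characters of $\fB$. Let $C\cong\bN^\bN$ be the set of product states $\bigotimes_n\omega_{k_n}$ with $k_n\in\bN$. Its weak-$*$ closure $\ol C$ is obtained by allowing $k_n=\infty$. Let $\Omega=\widehat\fA\setminus\kappa(C)$.

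Replacing $v$ by $(e_1-e_2)/\sqrt2$ in every factor gives weakly equivalent representations that lie in $\Omega$, so $\Omega$ is dense. The pure states within norm distance $1/2$ of $\ol C$ form a closed set $C'\subset\P$. A state in $\ol C\setminus C$ is an average of two disjoint states, so it has distance at least $1$ from every pure state. Since pure states at distance less than $2$ are equivalent, $\kappa(C')=\kappa(C)$. Thus $\P\setminus\P_\Omega$ is the union of the conjugates of $C'$ by a countable dense set of unitaries, and $\P_\Omega$ is a dense $G_\delta$ set.

Suppose that $\Omega=\Ch(\M)$. By Lemma \ref{L:Gdelta} and Baire's theorem, $C$ has a non-empty relatively open subset throughout whose closure the unique extension property fails. That closure contains a state with exactly one index $k_n=\infty$. Its GNS representation is a direct sum of two members of $\Omega$, and so has the unique extension property. This is a contradiction.
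\qed
\end{example}

\section{Operator algebras with RFD $\rC^*$-envelopes}\label{S:RFD}

\subsection{A three-dimensional counterexample}
We begin with a direct answer to Question \ref{Q:main}. The $\rC^*$-algebra below is a variant of the just-infinite AF algebra of Grigorchuk, Musat and R\o rdam \cite{GMR}.

\begin{theorem}\label{T:three}
There is a three-dimensional commutative unital operator algebra whose $\rC^*$-envelope is an RFD AF algebra, and which has no finite-dimensional boundary representation.
\end{theorem}
\begin{proof}
Let $n_1=1$ and $n_{k+1}=2(n_1+\cdots+n_k)$. Let $\fF_k\subset\prod_j\bM_{n_j}$ consist of the sequences $(y_j)$ with
\[
y_{j+1}=(y_1\oplus\cdots\oplus y_j)\oplus(y_1\oplus\cdots\oplus y_j),\quad j\geq k.
\]
The algebras $\fF_k\cong\bM_{n_1}\oplus\cdots\oplus\bM_{n_k}$ increase, and the closure $\fA$ of their union is AF and RFD. Let $\pi_j$ denote the coordinate representations.

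A non-zero ideal $\fI$ contains a non-zero $y\in\fF_k$ for some $k$. Then $y_j\neq0$ for all $j>k$, so $\fI$ contains $\fF_m\cap\ker(\pi_1\oplus\cdots\oplus\pi_k)$ for all $m>k$. Hence
\begin{equation}\label{Eq:ji}
\ker(\pi_1\oplus\cdots\oplus\pi_k)\subset\fI.
\end{equation}
In particular, the $\pi_j$ are the only finite-dimensional irreducible $*$-representations.

Put $T_1=0$. Given $T_1,\ldots,T_k$, let $S_k=T_1\oplus\cdots\oplus T_k$ and
\[
T_{k+1}=\begin{bmatrix}S_k&i\delta I\\i\delta I&D+iC\end{bmatrix}.
\]
Here $\delta>0$, the self-adjoint matrix $D$ has simple eigenvalues lying outside $\spec(\re S_k)$, and the self-adjoint matrix $C$ has no zero entry in an eigenbasis for $D$. A matrix commuting with $\re T_{k+1}$ has the form $P\oplus Q$ with $Q$ diagonal. If it also commutes with $\im T_{k+1}$, then $P=Q$ is scalar. Thus $T_{k+1}$ is irreducible. Moreover, $\|T_{k+1}\|>\|S_k\|$, and $T_{k+1}$ can be taken arbitrarily close to $S_k\oplus S_k$.

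Let $T^{[k]}\in\fF_k$ have first coordinates $T_1,\ldots,T_k$. These are irreducible matrices of distinct sizes, so $\rC^*(I,T^{[k]})=\fF_k$. Also, $\|T^{[k+1]}-T^{[k]}\|=\|T_{k+1}-S_k\oplus S_k\|$. We may therefore arrange that $(T^{[k]})$ converges to some $T\in\fA$ so rapidly that the unit ball of $\fF_k$ is within $1/k$ of $\rC^*(I,T)$ for each $k$. Then $\M=\spn\{I,T\}$ generates $\fA$.

If $\fI$ and $k$ are as in \eqref{Eq:ji}, then $\|T+\fI\|\leq\|S_k\|<\|T\|$. Hence $\rC^*_e(\M)=\fA$. Since $T_k$ is a compression of $T_{k+1}$, a compression of $\pi_{k+1}$ extends $\pi_k|_\M$. It differs from $\pi_k$ at the unit of the last summand of $\fF_{k+1}$, so $\pi_k\notin\Ch(\M)$. By Lemma \ref{L:algebra}, the algebra $\A_\M$ is as required.
\end{proof}

The dimension cannot be lowered. A two-dimensional unital algebra is spanned by $I$ and an operator that is idempotent or has square zero. It is well known that the irreducible $*$-representations of the generated $\rC^*$-algebra then have dimension at most two.

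\subsection{Algebras with a prescribed envelope}
In the next two lemmas, $\fA$ is a separable unital RFD $\rC^*$-algebra with no non-zero homogeneous ideal. By Lemma \ref{L:nowheredense}, each $\fK_n$ is essential. Hence the finite-dimensional representations of dimension greater than $n$ are dense in $\widehat\fA$.

We use the following observation. If $g_m\in\fA$ are positive contractions with $g_mg_{m+1}=g_{m+1}$, then they decrease to a projection $r\in\fA^{**}$ with $g_mr=r$, and
\begin{equation}\label{Eq:dini}
\lim_m\|tg_m\|=\|tr\|,\quad t\in\fA.
\end{equation}
Indeed, the elements $tg_m^2t^*$ define a decreasing sequence of continuous functions on the compact state space, so their maxima converge to the maximum of the limit.

\begin{lemma}\label{L:cantor}
Let $\fH\subset\fA$ be a non-zero hereditary subalgebra and let $X$ be a non-empty compact metrizable space. Then, there are a commutative $\rC^*$-algebra $\fC\subset\fH$, positive contractions $g_m\in\fC\cap\fK_m$ with $g_mg_{m+1}=g_{m+1}$ and limit $r$, and an injective $*$-homomorphism $\iota:C(X)\to\fC r$ with $\iota(1)=r$.
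\end{lemma}
\begin{proof}
A non-zero hereditary subalgebra meets every essential ideal non-trivially. As $\bigcap_m\fK_m=\{0\}$, it cannot be one-dimensional, so it contains two orthogonal positive elements of norm one.

Start with $\fH_\varnothing=\fH$. Given $\fH_w$ for a binary word $w$, choose such elements $h_0,h_1$ in $\fH_w\cap\fK_{|w|+1}$. For $i=0,1$, let $g_{wi}=\min(2h_i,1)$ and let $\fH_{wi}$ be the hereditary subalgebra generated by $(2h_i-1)_+$, on which $g_{wi}$ acts as a unit. The elements $g_w$ generate a commutative algebra $\fC$. Put $g_m=\sum_{|w|=m}g_w$. The elements $g_wr$ are projections with $g_wr=g_{w0}r+g_{w1}r$, and they are non-zero by \eqref{Eq:dini}. They generate a copy of $C(\{0,1\}^\bN)$ with unit $r$. Finally, $X$ is a continuous image of $\{0,1\}^\bN$.
\end{proof}

Call $(\A,\fL)$ an \emph{$n$-admissible pair} if $\A\subset\fA$ is a closed unital subalgebra with $\rC^*(\A)=\fA$, and $\fL\subset\A$ is a closed left ideal of $\fA$ such that $\sigma(\fL)=\sigma(\fA)$ for all $\sigma\in\widehat\fA$ with $n\leq\dim\sigma<\infty$. We remove the $n$-dimensional representations from the boundary by realizing them on invariant subspaces of infinite-dimensional ones.

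\begin{lemma}\label{L:onestep}
Let $(\A,\fL)$ be $n$-admissible, let $\Gamma\subset\A$ be finite and let $\eps>0$. Then, there is an $(n+1)$-admissible pair $(\A',\fL')$ such that $\A'\subset\A$, each element of $\Gamma$ has distance less than $\eps$ from $\A'$, and $\A'$ has no $n$-dimensional boundary representation.
\end{lemma}
\begin{proof}
We may assume that $\fA$ has irreducible $*$-representations on $\bC^n$. By total boundedness, there are finitely many of them, say $\pi_1,\ldots,\pi_N$, such that all of them lie in the union of the sets
\[
X_i=\{\pi:\fA\to\bM_n\text{ unital $*$-homomorphism}:\|\pi(x)-\pi_i(x)\|\leq\eps/2,\ x\in\Gamma\}.
\]
These sets are compact and metrizable for pointwise convergence. Fix $\eta>0$ with $Nn\sqrt\eta<\eps/2$. Unless stated otherwise, the indices $a,b$ range over $1,\ldots,n$.

\emph{Step 1: almost invariant subspaces.} If compressions $V_j^*\sigma_j(\cdot)V_j$ converge to a $*$-representation $\pi$, then $\|\sigma_j(x)V_j-V_j\pi(x)\|\to0$. Thus Lemma \ref{L:approx} gives irreducible $*$-representations $\sigma_i:\fA\to\bM_{m_i}$ with $n<m_1<\cdots<m_N$ and
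\begin{equation}\label{Eq:almost}
\sum_{x\in\Gamma}\sum_b\Big\|\sigma_i(x)e_b-\sum_a\pi_i(x)_{ab}e_a\Big\|^2<\eta.
\end{equation}
The map $\sigma=\bigoplus_i\sigma_i$ sends both $\fK_n$ and $\fL$ onto $\fF=\bigoplus_i\bM_{m_i}$. If $u\in\fL$ and $\sigma(u)=I$, then $u^*\fK_nu$ lies in the hereditary subalgebra $\fH=\fL\cap\fL^*\cap\fK_n$, so $\sigma(\fH)=\fF$.

Cones over finite-dimensional $\rC^*$-algebras are projective \cite[Chapter 10]{loring}. Hence there is a $*$-homomorphism $\alpha:C_0(0,1]\otimes\fF\to\fH$ with $\sigma(\alpha(f\otimes y))=f(1)y$. Let $E^i_{ab}$ be the matrix units of $\bM_{m_i}$, and put
\[
v_{ia}=\alpha(\min(2s,1)\otimes E^i_{a1})\quad(1\leq a\leq n+1),\qquad k_i=\alpha((2s-1)_+\otimes E^i_{11}),
\]
where $s$ is the coordinate on $(0,1]$. Then
\begin{equation}\label{Eq:units}
v_{ia}^*v_{jb}h=\delta_{ij}\delta_{ab}h,\quad h\in\ol{k_j\fA k_j},\ 1\leq a,b\leq n+1.
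\end{equation}
For $x\in\Gamma$, let
\[
w_{ixb}=xv_{ib}-\sum_a\pi_i(x)_{ab}v_{ia}\quad\text{and}\quad w_i=\sum_{x,b}w_{ixb}^*w_{ixb}.
\]
Put $y_i=(k_i(\eta I-w_i)k_i)_+$ and $h_i=k_iy_i^2k_i$. By \eqref{Eq:almost}, we have $\sigma_i(h_i)\neq0$. Since $y_ik_i(\eta I-w_i)k_iy_i=y_i^3\geq0$, the support projection $q_i\in\fA^{**}$ of $h_i$ satisfies $q_iw_iq_i\leq\eta q_i$. Apply Lemma \ref{L:cantor} to $\ol{h_i\fA h_i}$ and $X_i$ to obtain $\fC_i$, $g_{im}$, $r_i$ and $\iota_i$. As $r_i\leq q_i$, we have $\|w_{ixb}r_i\|\leq\sqrt\eta$.

\emph{Step 2: the new pair.} For $t\in\fA$, let $t_{ab}$ denote the function $\pi\mapsto\pi(t)_{ab}$ on any of the spaces $X_i$. By \eqref{Eq:units}, the formula
\[
\Theta(t)=\sum_{i,a,b}v_{ia}\iota_i(t_{ab})v_{ib}^*
\]
defines a $*$-homomorphism $\Theta:\fA\to\fA^{**}$. It factors through $\bigoplus_i\bM_n(C(X_i))$ and vanishes on $\fK_n$. The projection $R=\Theta(I)$ is the limit of the positive contractions
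\[
R_m=\sum_{i,a}v_{ia}g_{im}v_{ia}^*\in\fH\cap\fK_m,
\]
and $R_mR_{m+1}=R_{m+1}$. Define
\[
\A'=\{x\in\A:xR=\Theta(x)\}\quad\text{and}\quad\fL'=\{y\in\fL\cap\fK_n:yR=0\}.
\]
For $x,y\in\A'$ we have $xyR=xR\Theta(y)=\Theta(xy)$. Thus $\A'$ is a closed unital subalgebra, and it contains the closed left ideal $\fL'$. If $\beta\in\widehat\fA$ has finite dimension $m>n$, choose $u\in\fL\cap\fK_n$ with $\beta(u)=I$. Then $u-uR_m\in\fL'$ and $\beta(u-uR_m)=I$, so $\beta(\fL')=\beta(\fA)$.

\emph{Step 3: approximation and generation.} Let $x\in\A$. Choose $c_{iab}\in\fC_i$ with $c_{iab}r_i=\iota_i(x_{ab})$. Then $\tilde x=\sum v_{ia}c_{iab}v_{ib}^*\in\fA$ satisfies $\tilde xR=\Theta(x)$. Since $(\tilde x-x)R_m\in\fL\cap\fK_n$, it follows that
\[
x_m=x+(\tilde x-x)R_m\in\A'.
\]
By \eqref{Eq:dini}, $\|x_m-x\|\to\|\Theta(x)-xR\|$. When $x\in\Gamma$, we have
\[
\Theta(x)-xR=\sum_{i,a,b}v_{ia}\iota_i\big(x_{ab}-\pi_i(x)_{ab}\big)v_{ib}^*-\sum_{i,b}w_{ixb}r_iv_{ib}^*,
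\]
which has norm at most $\eps/2+Nn\sqrt\eta<\eps$.

The ideal generated by $\fL'$ is the closed span of $\fL'\fL'^*$, so it lies in $\rC^*(\A')$. By \eqref{Eq:units}, we have $g_{im}v_{i,n+1}^*\in\fL'$. That ideal therefore contains $g_{im}=g_{im}v_{i,n+1}^*v_{i,n+1}$, and hence $R_m$. Thus $x=x_m-(\tilde x-x)R_m\in\rC^*(\A')$ for every $x\in\A$, and $\rC^*(\A')=\fA$.

\emph{Step 4: the $n$-dimensional representations.} Let $\pi\in X_i$. Choose a state $\tau$ on $\fA^{**}$ with $\tau(\iota_i(f))=f(\pi)$ for $f\in C(X_i)$. Since $\tau(r_i)=1$, the map $\Psi(t)=[\tau(v_{ia}^*tv_{ib})]_{a,b}$ is u.c.p.\ on $\fA$. For $x\in\A'$,
\[
v_{ia}^*xv_{ib}r_i=v_{ia}^*\Theta(x)v_{ib}r_i=\iota_i(x_{ab}),
\]
so $\Psi(x)=\pi(x)$. However, $\Psi(R_1)=I$ and $\pi(R_1)=0$.
\end{proof}

\begin{theorem}\label{T:RFD}
A separable unital RFD $\rC^*$-algebra $\fA$ is the $\rC^*$-envelope of a unital operator algebra without finite-dimensional boundary representations if and only if it has no non-zero homogeneous ideal.
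\end{theorem}
\begin{proof}
The spectrum of a non-zero homogeneous ideal is a non-empty open set of finite-dimensional representations, so it meets every dense Choquet boundary.

Assume that there is no such ideal. Let $(t_n)$ be dense in $\fA$, and let $(\fI_n)$ be a sequence of non-zero ideals such that every non-zero ideal contains one of them. Starting from $(\A_1,\fL_1)=(\fA,\fA)$, we construct $n$-admissible pairs $(\A_n,\fL_n)$ with $\A_n$ decreasing, finite sets $\Gamma_n\subset\A_n$, and numbers $1/2>\eps_1>\eps_2>\cdots>0$.

Suppose that $(\A_n,\fL_n)$ is given. Some representation in $\widehat{\fI_n}$ has finite dimension at least $n$, so $\fI_n\fL_n\neq\{0\}$. Choose $y_n\in\fI_n\cap\fL_n$ of norm one. Since $\A_n$ generates $\fA$, we can choose $\Gamma_n\ni y_n$ and $\eps_n$ such that any $\rC^*$-subalgebra containing $\Gamma_n$ up to $\eps_n$ contains $t_1,\ldots,t_n$ up to $1/n$. For $n>1$, we also include in $\Gamma_n$ an element within $2^{-(n-1)}\eps_{n-1}$ of each element of $\Gamma_{n-1}$, as the previous stage allows. Now obtain $(\A_{n+1},\fL_{n+1})$ from Lemma \ref{L:onestep}, applied to $\Gamma_n$ and $2^{-n}\eps_n$.

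Let $\A=\bigcap_n\A_n$. The successive approximants of an element of $\Gamma_n$ converge to an element of $\A$ at distance at most $\eps_n$ from it. Hence $\rC^*(\A)=\fA$. Moreover, there is $a\in\A$ with $\|a-y_n\|<1/2$, so that $\|a+\fI_n\|<1/2<\|a\|$. Thus $\rC^*_e(\A)=\fA$. A boundary representation for $\A$ is one for every $\A_{n+1}$, so it cannot have finite dimension $n$.
\end{proof}

\begin{corollary}\label{C:separating}
Let $\fA$ be a separable unital RFD $\rC^*$-algebra. The finite-dimensional boundary representations of every unital operator algebra with envelope $\fA$ separate the points of $\fA$ if and only if $\fA$ has enough homogeneous ideals.
\end{corollary}
\begin{proof}
If there are enough homogeneous ideals, then $\widehat\fA$ has a dense open set of finite-dimensional representations. Its intersection with the Choquet boundary is dense.

Otherwise, let $\fI$ be a non-zero ideal with no non-zero homogeneous ideal, and let $\fJ$ be its annihilator. Then $\fI$ embeds as an essential ideal of $\fA/\fJ$, so this quotient is RFD and has no non-zero homogeneous ideal. Let $\A_0\subset\fA/\fJ$ be given by Theorem \ref{T:RFD}, and let $\A$ be its preimage, which generates $\fA$. Since $\fJ\subset\A$, we have $\Ch(\A)=\widehat\fJ\cup\Ch(\A_0)$. This set is dense, and its finite-dimensional members all vanish on $\fI$.
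\end{proof}

\begin{example}
The algebra $\rC^*(\bF_2)$ is RFD and primitive \cite{choi}. A faithful irreducible $*$-representation is infinite-dimensional and lies in the spectrum of every non-zero ideal, so no such ideal is homogeneous. Hence $\rC^*(\bF_2)$ is the envelope of a unital operator algebra with no finite-dimensional boundary representation.
\qed
\end{example}

\section{$\rC^*$-liminality and matrix states}\label{S:liminal}

\subsection{The envelope of a $\rC^*$-liminal space}
We first sharpen the implication (L1) $\Rightarrow$ (L3). The first assertion below requires no separability.

\begin{theorem}\label{T:liminal}
If $\M$ is a $\rC^*$-liminal unital operator space, then $\rC^*_e(\M)$ has enough homogeneous ideals. Conversely, if a separable unital $\rC^*$-algebra $\fA$ has enough homogeneous ideals, then $\fA$ is the envelope of a $\rC^*$-liminal operator system and $\bM_2(\fA)$ is the envelope of a $\rC^*$-liminal unital operator algebra.
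\end{theorem}
\begin{proof}
For the converse, apply Theorem \ref{T:real} to the union of the spectra of the homogeneous ideals, which is open and dense, and then use Lemma \ref{L:algebra}.

For the first assertion, suppose that $\fA=\rC^*_e(\M)$ has a non-zero ideal $\fI$ containing no non-zero homogeneous ideal. We produce an infinite-dimensional boundary representation. If $\M$ is separable, then $\P_{\Ch(\M)}$ is a dense $G_\delta$ set by Lemma \ref{L:Gdelta}. By Lemma \ref{L:nowheredense}, the states with finite-dimensional GNS representation are meagre in the non-empty open set $\P_{\widehat\fI}$. Baire's theorem gives the desired representation.

In general, for each non-zero $c\in\fA$, the ideal generated by $c$ has two properties.
\begin{enumerate}[{\rm (a)}]
\item The quotient by it is not completely isometric on $\M$.
\item If $c\in\fI$, then it satisfies none of the standard polynomial identities.
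\end{enumerate}
For (b), recall that a $\rC^*$-algebra satisfies such an identity exactly when its irreducible $*$-representations have bounded dimension \cite[Section 3.6]{dixmier}. Both properties are witnessed by countably many elements of $\M$ and $\fA$.

Construct increasing separable unital subspaces $\M_j\subset\M$, with $\fB_j=\rC^*(\M_j)$, as follows. Arrange that $\fB_1\cap\fI\neq\{0\}$. Given $\M_j$, choose countably many non-zero elements $c\in\fB_j$ such that every non-zero ideal of $\fB_j$ contains one of them. Then choose $\M_{j+1}$ so that (a) and (b) hold for these elements relative to $\M_{j+1}$ and $\fB_{j+1}$.

Let $\M_\infty=\bigcup_j\M_j$ and $\fB=\rC^*(\M_\infty)$. A non-zero ideal of $\fB$ meets some $\fB_j$ non-trivially, so it contains one of the chosen elements. By (a), $\fB=\rC^*_e(\M_\infty)$. By (b), the non-zero ideal $\fB\cap\fI$ contains no non-zero homogeneous ideal. Hence $\M_\infty$ has an infinite-dimensional boundary representation. Its restriction to $\M_\infty+\M_\infty^*$ is a pure u.c.p.\ map \cite[Lemma 2.4.3]{arveson1969}. This map has a pure extension to $\M+\M^*$ \cite[Corollary 2.3]{kleski}, which dilates to a boundary representation for $\M$ \cite[Theorem 2.4]{DK}. The latter is infinite-dimensional.
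\end{proof}

\begin{example}\label{E:nonliminal}
Let $\pi_n:\rC^*(\bF_2)\to\bM_{k_n}$ be a separating sequence of unital $*$-representations, each repeated infinitely often, and let $\pi=\bigoplus_n\pi_n$. The algebra
\[
\fA=\pi(\rC^*(\bF_2))+\bigoplus_n\bM_{k_n}\subset\prod_n\bM_{k_n}
\]
has the $c_0$-sum $\bigoplus_n\bM_{k_n}$ as an essential ideal, with quotient $\rC^*(\bF_2)$. By Theorem \ref{T:liminal}, $\bM_2(\fA)$ is the envelope of a $\rC^*$-liminal unital operator algebra. It is neither liminal nor exact, since both properties pass to quotients.
\qed
\end{example}

\subsection{Finite-dimensional dilations of matrix states}
We now show that (L2) does not yield even one finite-dimensional boundary representation. To obtain (L2), we make each matrix state of an operator space extend to a $*$-representation of the envelope, as happens for the universal operator systems of Kirchberg and Wassermann \cite{KW}. The difficulty is to do so while keeping all of these representations out of the boundary.

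For a pair of operators $Y=(Y_1,Y_2)$ and $A=(A_1,A_2)\in\bM_n^2$, put
\[
\ell_A(Y)=\max\spec\re(A_1\otimes Y_1+A_2\otimes Y_2).
\]
Suppose that a pair $Z$ satisfies $\ell_A(Z)>0$ for all non-zero $A\in\bC^2$. Then $I,Z_1,Z_2,Z_1^*,Z_2^*$ are linearly independent and some state vanishes on $Z$. We have the following standard fact.
\begin{enumerate}
\item[$(\ast)$] The unital self-adjoint linear map $Z\mapsto Y$ is $n$-positive if and only if $\ell_A(Y)\leq\ell_A(Z)$ for all $A\in\bM_n^2$.
\end{enumerate}
Indeed, if $A_0\otimes I-\re\sum_iA_i\otimes Z_i\geq0$, then applying the state gives $A_0\geq0$. After adding $\eps I$ and conjugating, we may assume that $A_0=I$.

Let $G$ be the pair of canonical generators of the reduced algebra $\rC^*_r(\bF_2)$, which is simple. As $G$ is unitarily equivalent to $-G$, we have $\ell_A(G)\geq\frac12\max_i\|A_i\|$. If $Z$ has $G$ as a direct summand, define
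\[
\gamma_n(Y,Z)=\sup_{0\neq A\in\bM_n^2}\frac{\ell_A(Y)}{\ell_A(Z)}\quad\text{and}\quad\gamma(Y,Z)=\sup_n\gamma_n(Y,Z).
\]
The numbers $\gamma_n$ increase with $n$. As functions of $Y$, both $\gamma_n$ and $\gamma$ are positively homogeneous and Lipschitz, and they turn direct sums into suprema. Also, $\gamma(Y,G)\leq\gamma(Y,Z)\gamma(Z,G)$. Every $n$-positive map into $\bM_n$ is completely positive \cite[Theorem 6.1]{paulsen}. Hence for $X\in\bM_n^2$ we have $\gamma(X,Z)=\gamma_n(X,Z)$, and this number is at most $1$ exactly when $Z\mapsto X$ is u.c.p.

Call $Z$ \emph{suitable} if it has $G$ as a direct summand, $\gamma(Z,G)<1.1$, and $\rC^*(I,Z)$ has no non-zero finite-dimensional $*$-representation. For a $*$-polynomial $p$, let $\|p(Z)\|_e$ denote the norm of $p$ evaluated at the image of $Z$ in the envelope of $\spn\{I,Z_1,Z_2\}$.

\begin{lemma}\label{L:suitable}
Let $Z$ be suitable, let $\Pi$ be a finite set of $*$-polynomials and let $\eps>0$.
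\begin{enumerate}[{\rm (i)}]
\item Let $n\in\bN$ and let $X$ be a pair of matrices with $\gamma(X,Z)<1$. Then, there is a pair $Y$ such that $Z\oplus Y$ is suitable, $\gamma_n(Y,Z)\leq1$, and $\|p(Z\oplus Y)\|_e\geq\|p(X)\|-\eps$ for $p\in\Pi$.
\item There is $n\in\bN$ such that if a pair $W$ satisfies $\ell_A(W)=\ell_A(Z)$ for all $A$ of size at most $n$, then $\|p(W)\|\geq\|p(Z)\|_e-\eps$ for $p\in\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We use the mechanism behind the non-invertible extensions in \cite{HT}. By \cite[Theorem B]{HT}, there are pairs $U^k$ of unitary matrices with $\|p(U^k)\|\to\|p(G)\|$ for every $*$-polynomial $p$. They induce an embedding of $\rC^*_r(\bF_2)$ into a product of matrix algebras modulo null sequences, so $\limsup_k\ell_A(U^k)=\ell_A(G)$ for every $A$. By compactness of the unit sphere of $\bM_n^2$, some $U=U^k$ satisfies $\gamma_n(U,G)<1.04$.

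On the other hand, let $A=(\ol{U_1},\ol{U_2})$. Then $\ell_A(U)=2$, while $\ell_A(G)=\|\re(G_1+G_2)\|=\sqrt3$ by Fell's absorption principle and Kesten's formula \cite{kesten}. Therefore
\[
\gamma_n(U,Z)<1.04<\frac{2}{1.1\sqrt3}<\gamma(U,Z).
\]
For an appropriate $s>0$, the pair $Y=X\oplus sU\oplus\frac12G$ thus satisfies
\[
\gamma_n(Y,Z)<1<\gamma(Y,Z)<1.1/\gamma(Z,G),\qquad\|p(Y)\|>\|p(X)\|-\eps\quad(p\in\Pi).
\]
These inequalities survive a small compact perturbation, which we use to make $Y$ irreducible. Namely, by the Weyl--von Neumann theorem we make $\re Y_1$ diagonal with distinct eigenvalues, and then we make all matrix entries of $\im Y_1$ non-zero.

The image of $Y$ in the Calkin algebra is a copy of $\frac12G$, and $\gamma(\frac12G,Z)<1<\gamma(Y,Z)$. Hence the irreducible algebra $\rC^*(I,Y)$ contains the compact operators, with quotient $\rC^*_r(\bF_2)$. Every irreducible $*$-representation of $\rC^*(I,Z\oplus Y)$ other than $Z\oplus Y\mapsto Y$ therefore factors through $\rC^*(I,Z)$ or through $Z\oplus Y\mapsto\frac12G$. In particular, $Z\oplus Y$ is suitable. These other representations send $Z\oplus Y$ to pairs $W$ with $\gamma(W,Z)\leq1$. Since the boundary representations are completely norming and $\gamma(Z\oplus Y,Z)>1$, the representation $Z\oplus Y\mapsto Y$ must be a boundary representation. Thus $\|p(Z\oplus Y)\|_e\geq\|p(Y)\|$.

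(ii) It suffices to treat a single $p$. Suppose that for each $n$ there is a counterexample $W^n$. These pairs are uniformly bounded. Their image $W$ in the product of the algebras $\rC^*(I,W^n)$ modulo null sequences satisfies $\ell_A(W)=\ell_A(Z)$ for all $A$. By $(\ast)$, the map $Z\mapsto W$ is a unital complete order isomorphism. The universal property of the envelope gives $\|p(Z)\|_e\leq\|p(W)\|=\limsup_n\|p(W^n)\|$, a contradiction.
\end{proof}

\begin{theorem}\label{T:four}
There is a four-dimensional commutative unital operator algebra $\A$ with no finite-dimensional boundary representation, such that every matrix state of $\A$ dilates to a finite-dimensional $*$-representation of $\rC^*_e(\A)$.
\end{theorem}
\begin{proof}
Let $(p_j)$ enumerate the $*$-polynomials with Gaussian rational coefficients. Let $(X^j)$ list the pairs of Gaussian rational matrices, each infinitely often. Put $Z^0=G$ and $n_0=1$.

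At stage $j\geq1$, take $\Pi=\{p_1,\ldots,p_j\}$ and $\eps=1/j$. Apply Lemma \ref{L:suitable}(i) to $Z^{j-1}$ and $n_{j-1}$, with $X=X^j$ if $\gamma(X^j,Z^{j-1})<1$ and with $X=0$ otherwise. This gives a suitable pair $Z^j=Z^{j-1}\oplus Y^j$. Then choose $n_j>n_{j-1}$ by applying Lemma \ref{L:suitable}(ii) to $Z^j$.

The pair $T=G\oplus\bigoplus_jY^j$ is bounded, since $\gamma(Y^j,G)<1.1$. By construction,
\begin{equation}\label{Eq:levels}
\ell_A(T)=\ell_A(Z^j)\quad\text{whenever $A$ has size at most }n_j.
\end{equation}
Let $\M=\spn\{I,T_1,T_2\}$.

Suppose that $\beta$ is an $n$-dimensional boundary representation for $\M$ on $\rC^*(I,T)$. By \eqref{Eq:levels}, the map $Z^n\mapsto\beta(T)$ is u.c.p. Hence $\beta|_\M$ has a u.c.p.\ extension that factors through the quotient $\rC^*(I,Z^n)$. By uniqueness, so does $\beta$, contrary to the suitability of $Z^n$.

Next, let $X\in\bM_n^2$ be Gaussian rational with $\gamma_n(X,T)<1$. By \eqref{Eq:levels}, we have $\gamma(X,Z^j)<1$ for large $j$, so $X$ is used at infinitely many stages $j$. The image of $T$ in $\rC^*_e(\M)$ also satisfies \eqref{Eq:levels}. At those stages we thus obtain $\|p_i(T)\|_e\geq\|p_i(X)\|-2/j$ for $i\leq j$. It follows that
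\[
\|p(X)\|\leq\|p(T)\|_e
\]
for every $*$-polynomial $p$. By continuity, this holds for all $X\in\bM_n^2$ with $\gamma_n(X,T)\leq1$. In other words, every matrix state of $\M$ extends to a $*$-representation of $\rC^*_e(\M)$.

Let $\A=\A_\M$. By Lemma \ref{L:algebra}, it has no finite-dimensional boundary representation and its envelope is $\bM_2(\rC^*_e(\M))$. A matrix state of $\A$ has the form $V^*\sigma^{(2)}(\cdot)V$, for a unital $*$-representation $\sigma$ of $\rC^*_e(\M)$ and an isometry $V$. The range of $V$ lies in $\G\oplus\G$ for some finite-dimensional $\G\subset\H_\sigma$. The compression of $\sigma|_\M$ to $\G$ extends to a $*$-representation $\pi$ on $\G$, and the matrix state equals $V^*\pi^{(2)}(\cdot)V$ on $\A$.
\end{proof}

\end{document}
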